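# Differential equations and electrostatics for paraorthogonal polynomials of an arbitrary measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simanek derived a second order differential equation for the paraorthogonal polynomials of a differentiable weight on the unit circle. We extend it to every measure of infinite support and prove a sharp converse. If infinitely many pairs of paraorthogonal polynomials of nearby degrees satisfy second order equations with polynomial coefficients of bounded degree, then the measure is semiclassical. Single polynomials suffice for absolutely continuous measures, but not in general. We also determine the measures for which boundedly many external charges hold the zeros in equilibrium, and we show that the worst case for $n$ points is exactly $n-1$ charges.

## 1. Introduction

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$. Let $\Phi_n$ and $\varphi_n$ be its monic and orthonormal polynomials, and $\alpha_n$ its Verblunsky coefficients. Put
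$$\Phi_n(z;\beta)=z\Phi_{n-1}(z)-\bar\beta\,\Phi_{n-1}^*(z).$$
When $|\beta|=1$, this is a *paraorthogonal polynomial* (POPUC). Its zeros are simple and lie on $\mathbb T$.

For a polynomial $P$, let $d(P)$ be the least $d$ such that
$$A_2P''+A_1P'+A_0P=0$$
for some polynomials $A_i$ of degree at most $d$, with $A_2\neq0$.

A *Coulomb field* with $m$ charges is a function $R(z)=\sum_{i=1}^m\gamma_i/(z-z_i)$ with $\gamma_i\in\mathbb R$ and $z_i\in\mathbb C$. If $P$ has simple zeros $x_1,\dots,x_n$, let $m(P)$ be the least number of charges in a Coulomb field with
$$\sum_{k\ne j}\frac1{x_j-x_k}+R(x_j)=0\qquad(1\le j\le n).\tag{1}$$
This is the *total electrostatic equilibrium* of [14]. The sum in (1) equals $P''(x_j)/(2P'(x_j))$, so clearing denominators gives $d(P)\le m(P)$.

Write $\partial=z\,d/dz=-i\,d/d\theta$, where $z=e^{i\theta}$. For polynomials $A\ne0$ and $B$, put $s=\max(\deg A,\deg B)$ and
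$$\mathcal D_{A,B}(f)=\int\big(\partial(Af)+Bf\big)\,d\mu,\qquad f\in C^\infty(\mathbb T).$$
The measure is *semiclassical* if it satisfies a Pearson equation $\mathcal D_{A,B}=0$. It is *generalized Jacobi* if, apart from finitely many atoms, it equals $c(\theta)\prod_i|e^{i\theta}-z_i|^{\gamma_i}d\theta$. Here $c\ge0$ is a step function, the product is finite, $z_i\in\mathbb C$ and $\gamma_i\in\mathbb R$.

### Previously known results

*Differential equations.* Following Ismail and Witte [7], Simanek [14, Theorems 1.2 and 1.3] found a second order equation and a first order system for $\Phi_n(z;\beta)$. He assumed that $\mu$ has no singular part and has a continuous, differentiable weight. For other measures he passed to a Bernstein–Szegő approximation depending on $n$. That semiclassical weights lead to equations of bounded degree and to electrostatic models is well established; see [2, 9, 10, 11].

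*Converses.* On the real line, if every member of an orthogonal sequence satisfies a second order equation of bounded degree, then the sequence is semiclassical. This goes back to Hahn [6]. On the circle, Branquinho and Rebocho [3] characterized the Laguerre–Hahn class by matrix differential equations. Borrego-Morell [1] classified the measures for which $\Phi_n$, for all large $n$, satisfies an equation with coefficient degrees at most $(2,1,0)$ and a fixed canonical leading coefficient. These converses concern orthogonal rather than paraorthogonal polynomials, and they use every large degree.

*Charges.* Simanek [14, Theorem 2.1] proved that $m(P)$ is finite for any $n$ points of $\mathbb T$. Gaál, Nagy, Nagy-Csiha and Révész [5], using work of Semmler and Wegert, obtained $2n-2$ charges for which the points also minimize the energy on $\mathbb T$. For (1) alone, the bound $m(P)\le n-1$ is elementary (Section 8).

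### New results

Fix $n\geq1$ and put $a=z\varphi_{n-1}$, $b=\varphi^*_{n-1}$ and $\alpha=\alpha_{n-1}$.

**Theorem 1 (every measure).** Let $A\neq0$ and $B$ be any polynomials, and let $\beta\in\mathbb C$. For $z\notin\operatorname{supp}\mu$ define $E=nA-B$ and
$$T[f](z)=\int\big(A(z)\partial_\zeta+B(z)\big)\frac{\zeta^{-n}f(\zeta)}{z-\zeta}\,d\mu(\zeta),\qquad
M=\begin{pmatrix}E+zT[ab]&-zT[a^2]\\ \alpha E+zT[b^2]&-zT[ab]\end{pmatrix}.$$
Put $k=M_{11}-\bar\beta M_{21}$ and $h=\bar\beta k+M_{12}-\bar\beta M_{22}$. Then
$$zA\binom{a'}{b'}=M\binom ab,\tag2$$
and $y=\Phi_n(z;\beta)$ satisfies
$$hy''+\Big[h\Big(\frac{1-n}z+\frac{A'}A+\frac B{zA}\Big)-h'\Big]y'+\Big[\frac{h\det M}{(zA)^2}+\frac{kh'-k'h}{zA}\Big]y=0.\tag3$$
If $A=1$, $B=0$ and $|\beta|=1$, then $h$ does not vanish identically on any component of $\mathbb C\setminus\operatorname{supp}\mu$. If $\mathcal D_{A,B}=0$, the entries of $M$ are polynomials of degree at most $s$.

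Take $A=1$, $B=0$ and a weight as in [14]. Integration by parts identifies $T[ab]$, $T[a^2]$, $-zT[b^2]$ and $h$ with Simanek's $G_n$, $J_n$, $D_n$ and $h_n(z;\beta;\beta)$. Then (3) is his equation, and (2) is his system in another basis.

The main result is the following converse.

**Theorem 2 (rigidity).** The following are equivalent.

1. $\mu$ is semiclassical.
2. $d(P)$ is bounded over all POPUC $P$ of $\mu$.
3. There is a constant $D$ such that, for infinitely many $n$, there are two distinct POPUC $P,Q$ with $n=\deg P\le\deg Q\le n+D$ and $d(P),d(Q)\le D$.

If the singular part of $\mu$ has finite support, these are also equivalent to:

4. $d(P)$ is bounded along some sequence of POPUC whose degrees tend to infinity.

In general, condition 4 does not imply condition 1. There is a non-semiclassical measure with $\Phi_n(z;1)=z^n-1$ for infinitely many $n$.

The degrees may be arbitrarily sparse, the parameters $\beta$ may vary arbitrarily, and no relation between the different equations is assumed. The new content is $3\Rightarrow1$, $4\Rightarrow1$ and the counterexample.

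**Theorem 3 (number of charges).**

(a) For $n\ge2$, the maximum of $m(P)$ over configurations of $n$ distinct points of $\mathbb T$ is $n-1$. It is attained on a nonempty open set.

(b) If $\mathcal D_{A,B}=0$ and $\mu$ is generalized Jacobi, then for each $n$ we have $m(\Phi_n(\cdot;\beta))\le2s+1$ for all but at most $s$ values $\beta\in\mathbb T$.

(c) If $\mathcal D_{A,B}=0$ and $\mu$ is not generalized Jacobi, then $m(\Phi_n(\cdot;\beta))\ge n-3s$ for all $n$ and all $\beta\in\mathbb T$.

(d) Condition 3 of Theorem 2 holds with $m$ in place of $d$ if and only if $\mu$ is generalized Jacobi. The same is true of condition 4 when the singular part of $\mu$ has finite support.

In particular, $\min_{|\beta|=1} m(\Phi_n(\cdot;\beta))\to\infty$ for every absolutely continuous measure that is not generalized Jacobi. For the weight proportional to $e^{\cos\theta}$, take $A=2z$ and $B=z^2-1$: at least $n-6$ charges are needed. We make no claim about stability of the equilibria.

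## 2. Preliminaries

We use the following standard facts [8, 13]. Write $\langle f,g\rangle=\int f\bar g\,d\mu$.

Among polynomials of degree at most $n$, the orthogonal complement of $z,\dots,z^{n-1}$ is spanned by $a$ and $b$. Moreover $\|a\|=\|b\|=1$, $\langle b,a\rangle=\alpha$, and $|a|=|b|\neq0$ on $\mathbb T$.

For $K(z,\zeta)=\sum_{j<n}\varphi_j(z)\overline{\varphi_j(\zeta)}$ and $\zeta\in\mathbb T$, the Christoffel–Darboux formula reads
$$L(z,\zeta):=\bar\zeta K(z,\zeta)=\zeta^{-n}\,\frac{a(z)b(\zeta)-b(z)a(\zeta)}{z-\zeta}.\tag4$$

Let $|\beta|=1$. Call the zeros $x_j=e^{i\theta_j}$ of $y=a-\bar\beta b$ the *nodes*, and put $\lambda_j=1/K(x_j,x_j)$. The Szegő quadrature formula says that $\sum_j\lambda_j\delta_{x_j}$ and $\mu$ agree on trigonometric polynomials of degree at most $n-1$. These discrete measures therefore converge weakly to $\mu$ as $n\to\infty$, and every point of $\operatorname{supp}\mu$ is a limit of nodes. By (4),
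$$\lambda_j\,x_j^{1-n}y'(x_j)b(x_j)=1.\tag5$$

Let $p(\theta)$ be a real-valued unimodular multiple of $e^{-in\theta/2}y(e^{i\theta})$. It is a constant times $\prod_j\sin\frac{\theta-\theta_j}2$, and we call it the *real form* of $y$. By (5), Cauchy–Schwarz and quadrature,
$$\int p^2d\mu\le4,\qquad \sum_j\frac1{|p'(\theta_j)|}=\sum_j\lambda_j|b(x_j)|\le1.\tag6$$

**Lemma 4.** The measure $\mu$ is semiclassical if and only if, off a finite set, it has a smooth density $w$ satisfying $\partial w=\varrho w$ for one rational function $\varrho$. In that case $\varrho=B/A$ whenever $\mathcal D_{A,B}=0$. The measure is generalized Jacobi if and only if it is semiclassical and $\varrho(z)/z$ is a Coulomb field.

*Proof.* The equation $\mathcal D_{A,B}=0$ says that $A\,\partial\mu=B\mu$ as distributions. This gives the smooth density off the zeros of $A$. Since the support is infinite, $w>0$ on some arc, so $\varrho$ is unique.

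Conversely, write $\varrho=B/A$. Then $\mathcal D_{A,B}$ is a distribution of order at most one with finite support. If a nonzero polynomial $\Pi$ vanishes on that support, then $\mathcal D_{\Pi^2A,\Pi^2B}=\Pi^2\mathcal D_{A,B}=0$.

If $\varrho/z=\sum\gamma_i/(z-z_i)$ with real $\gamma_i$, then $w=C\prod(z-z_i)^{\gamma_i}$ on each arc. Taking moduli shows that $\mu$ is generalized Jacobi. The converse follows from $|z-z_i|^2=(z-z_i)(1-\bar z_iz)/z$ on $\mathbb T$. ∎

## 3. Proof of Theorem 1

We follow the computation of [7, 14], but leave the derivative on the kernel.

Let $y\in\operatorname{span}(a,b)$. As a function of $\zeta$, the kernel $L$ is $\varphi_{n-1}(z)\overline{a(\zeta)}$ plus a combination of $\zeta^{-1},\dots,\zeta^{1-n}$. Orthogonality and the reproducing property give
$$\int yL\,d\mu=\varphi_{n-1}(z)\langle y,a\rangle,\qquad \int y\,\partial_\zeta L\,d\mu=-n\varphi_{n-1}(z)\langle y,a\rangle,\qquad\int(\partial y)L\,d\mu=y'(z).$$
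Hence, by (4),
$$Ay'-E\varphi_{n-1}\langle y,a\rangle=\int\big(A(z)\partial_\zeta+B(z)\big)(yL)\,d\mu=a\,T[yb]-b\,T[ya].$$
Taking $y=a$ and $y=b$ proves (2).

Now let $y=a-\bar\beta b$, a constant multiple of $\Phi_n(z;\beta)$. Since $\operatorname{tr}M=E$, the system becomes
$$zAy'=ky+hb,\qquad zAb'=M_{21}y+(E-k)b,\tag7$$
and $\det M=k(E-k)-hM_{21}$. Differentiate the first equation, substitute the second, multiply by $h$, and replace $hb$ by $zAy'-ky$. This gives (3).

Suppose $A=1$, $B=0$ and $|\beta|=1$. On $\mathbb T$ we have $\zeta^{-n}y^2=-\bar\beta|y|^2$. Therefore
$$\beta h=n(1-\bar\beta\alpha)-\beta zT[y^2]=n(1-\bar\beta\alpha)+z\int\partial_\zeta\frac{|y(\zeta)|^2}{z-\zeta}\,d\mu.$$
The last term vanishes at $0$ and has a purely imaginary limit at $\infty$. At both points $\operatorname{Re}(\beta h)=n\operatorname{Re}(1-\bar\beta\alpha)>0$. Every component of $\mathbb C\setminus\operatorname{supp}\mu$ contains $0$ or is unbounded, so $h$ does not vanish identically on it.

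Finally, $T[f](z)-\mathcal D_{A,B}\big(\zeta^{-n}f/(z-\zeta)\big)$ equals
$$\int\Big[\partial_\zeta\Big(\frac{A(z)-A(\zeta)}{z-\zeta}\zeta^{-n}f\Big)+\frac{B(z)-B(\zeta)}{z-\zeta}\zeta^{-n}f\Big]d\mu,$$
which is a polynomial in $z$ of degree at most $s-1$. This proves the last assertion. ∎

## 4. Limits of equations of bounded degree

In Sections 4–6, $P$ runs through a sequence of POPUC with $n=\deg P\to\infty$ and $d(P)$ bounded. We suppress the index $n$ and pass to subsequences freely. Primes now mean $d/d\theta$, and "rational" means rational in $z=e^{i\theta}$. We may assume that $\nu_n=n^{-1}\sum_j\delta_{\theta_j}$ converges weakly to a probability measure $\nu$.

The real form $p$ satisfies $p''+r_1p'+r_0p=0$ with $r_0,r_1$ rational of bounded degree. Taking real parts, we may assume that they are real on $\mathbb T$. Put $r=-r_1/2$ and $S=r_0+r'-r^2$. On any interval free of poles,
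$$p=gu,\qquad g>0,\qquad g'/g=r,\qquad u''+Su=0.\tag8$$
A positive constant factor in $g$ is at our disposal.

**Size and shape.** Let $f$ be a sequence of rational functions of bounded degree, real on $\mathbb T$. Write $f=\tau U/V$, where $\tau\ge0$ and the coefficient vectors of $U$ and $V$ have norm one. If $f=0$, take $\tau=0$ and $U=V=1$. Along a subsequence, $\tau$ converges in $[0,\infty]$ and $U,V$ converge.

Thus, off a finite set $Z\subset\mathbb C$, the quotient $U/V$ converges locally uniformly to a rational function $f_*$ with no zeros or poles outside $Z$. We call $\tau$ the *size* and $f_*$ the *shape* of $f$.

We use a single set $Z\supset\{0,1\}$ for the finitely many sequences that occur. The letter $I$ denotes a component of $\mathbb T\setminus Z$, viewed as a $\theta$-interval, and $J$ denotes a compact subinterval of $I$. Estimates hold for large $n$, with constants that may depend on $J$. Each $f$ has constant sign on $J$, and $|f|\asymp\tau$ there. In particular, $g$ is monotone on $J$.

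Let $N^2$ be the size of $S$. The next lemma is classical Sturm–Prüfer theory.

**Lemma 5.**

(a) If $N$ is bounded, then $u$ has boundedly many zeros in each $J$.

(b) If $N\to\infty$ and $S_*<0$ on $I$, then $u$ has at most one zero in each $J$.

(c) If $N\to\infty$ and $S_*>0$ on $I$, then $u$ has $\frac N\pi\int_J\sqrt{S_*}+o(N)$ zeros in $J$, and consecutive zeros are at distance $\asymp1/N$. With a suitable normalization of $g$ on $I$,
$$u^2+(u'/N)^2\asymp1\ \text{ on }J,\qquad u^2\to\frac1{2\sqrt{S_*}}\ \text{ weak-* in }L^\infty(J).$$

*Proof.* Parts (a) and (b) follow from Sturm comparison. For (c), put $\kappa=\sqrt S$ and write $u=\rho\sin\phi$, $u'=\kappa\rho\cos\phi$ with $\rho>0$. Then
$$\phi'=\kappa+\frac{\kappa'}{2\kappa}\sin2\phi,\qquad\frac{\rho'}\rho=-\frac{\kappa'}\kappa\cos^2\phi.\tag9$$
Since $\kappa'/\kappa\to S_*'/(2S_*)$, we have $\phi'/N\to\sqrt{S_*}$ uniformly on $J$. This gives the statements about zeros.

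The integral of $e^{2i\phi}\phi'/N$ over any subinterval is $O(1/N)$. Hence $e^{2i\phi}\to0$ weak-*. Integrating the second equation in (9) shows that, after normalization, $\rho\to S_*^{-1/4}$ uniformly on each $J$. The remaining claims follow. ∎

## 5. One polynomial

**Proposition 6.** If condition 4 holds and $\mu$ is absolutely continuous off a finite set, then $\mu$ is semiclassical.

The proof establishes a reflectionless property for limits of $p^2\mu$. This idea is suggested by Remling's theorem [12] and its circle version [4], but neither result is used.

*Proof.* Add the exceptional set to $Z$, and write $d\mu=w\,d\theta/2\pi$ off $Z$. Call $I$ *active* if $\mu(I)>0$. At least one arc is active. An active arc contains a $J$ with infinitely many support points, so the number of nodes in that $J$ tends to infinity. Thus Lemma 5(c) applies on every active arc, and we normalize $g$ accordingly.

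**Step 1: the amplitude converges.** Let $\mu(J)>0$. By Lemma 5(c), $\int_Ju^2d\mu$ has a positive limit. The first bound in (6) therefore gives $\min_Jg\lesssim1$. There are $\asymp N$ nodes in $J$, and $|p'|\asymp Ng$ at each of them. The second bound in (6) therefore gives $\max_Jg\gtrsim1$.

Choose two disjoint such intervals in an active arc. Since $g$ is monotone, $g\asymp1$ on the gap between them. The integral of $r=g'/g$ over the gap is then bounded, so $r$ has bounded size.

Consequently, $r$ converges off $Z$ to a rational function $r_\infty$. Along a subsequence, $g\to g_\infty>0$ locally uniformly on every active arc, with $g_\infty'/g_\infty=r_\infty$. By (6), we may also assume that $\sigma_n=p^2\mu$ converges weakly to a measure $\sigma$. On active arcs,
$$d\sigma=\frac{g_\infty^2\,w}{2\sqrt{S_*}}\,\frac{d\theta}{2\pi}.\tag{10}$$

**Step 2: the limiting zero distribution.** For $|z|\neq1$, put
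$$\chi_z(t)=\frac{e^{it}+z}{e^{it}-z},\qquad F_\nu(z)=\int\chi_z\,d\nu,$$
and use the same notation for other measures. We have $p'/p=-\frac{in}2F_{\nu_n}$. By (8), the rational function $\eta=p'/p-r$ satisfies $\eta'+\eta^2+S=0$. Dividing by $n^2$ gives $S/n^2\to F_\nu^2/4$ for $|z|<1$, $z\notin Z$.

Since $\operatorname{Re}F_\nu>0$ in the disk, it follows that
$$4N^2/n^2\to\gamma\in(0,\infty),\qquad F_\nu^2=\gamma S_*.$$
On each active arc $I$, the function $F_\nu$ therefore has the real boundary value $\sqrt{\gamma S_*}$ from inside. Also $\nu(I)>0$, by Lemma 5(c).

**Step 3: an identity.** Put
$$c_n=\int p(t)^2\cot\frac{t-\theta_j}2\,d\mu(t).$$
This real number does not depend on $j$. Indeed, the difference of the integrands for $j\neq k$ is a constant multiple of
$$\frac{p(t)^2}{\sin\frac{t-\theta_j}2\,\sin\frac{t-\theta_k}2}.$$
This is a trigonometric polynomial of degree $n-1$ that vanishes at every node, so its integral is zero.

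Now $(p^2)'(t)=p(t)^2\sum_j\cot\frac{t-\theta_j}2$. Hence, for every $\chi\in C^\infty(\mathbb T)$,
$$\frac1n\int\chi\,(p^2)'\,d\mu=\iint\big(\chi(t)-\chi(\theta)\big)\cot\frac{t-\theta}2\,d\sigma_n(t)\,d\nu_n(\theta)+c_n\int\chi\,d\nu_n.\tag{11}$$
The kernel of the double integral is continuous on $\mathbb T^2$.

On a compact part of an active arc, $(p^2)'/n$ is bounded, and its integral over any subinterval is $O(1/n)$. It therefore tends to zero weak-*. Since $w\in L^1$, the left side of (11) tends to zero whenever $\chi$ is supported off $Z$.

Choosing such a $\chi$ with $\int\chi\,d\nu>0$ shows that $c_n$ converges to some $c\in\mathbb R$. It follows that the distribution
$$\Lambda(\chi)=\iint\big(\chi(t)-\chi(\theta)\big)\cot\frac{t-\theta}2\,d\sigma(t)\,d\nu(\theta)+c\int\chi\,d\nu$$
is supported on the finite set $Z\cap\mathbb T$.

**Step 4: recovering the weight.** The distribution $\Lambda$ is a finite combination of point masses and their derivatives. So $\Lambda(\chi_z)$ is a single rational function of $z$ on both sides of $\mathbb T$. The addition formula for the cotangent gives
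$$\big(\chi_z(t)-\chi_z(\theta)\big)\cot\frac{t-\theta}2=i\big(1-\chi_z(t)\chi_z(\theta)\big).$$
Hence $\Lambda(\chi_z)=i\sigma(\mathbb T)-iH(z)$, where
$$H=F_\nu\,(F_\sigma+ic).$$
Thus $H$ is rational. Both of its factors satisfy $F(1/\bar z)=-\overline{F(z)}$, so $H$ is real on $\mathbb T$.

By Step 2, $\operatorname{Re}F_\sigma$ has boundary value $H/\sqrt{\gamma S_*}$ on active arcs. This boundary value is almost everywhere the density of $\sigma$ with respect to $d\theta/2\pi$. Comparing with (10),
$$w=\frac{2H}{\sqrt\gamma\,g_\infty^2}\qquad\text{a.e. on every active arc}.$$
In particular $H\not\equiv0$, and $w'=(H'/H-2r_\infty)w$ on active arcs off a finite set. The same equation holds on the other arcs, where $w=0$. Lemma 4 completes the proof. ∎

## 6. Two polynomials

**Proposition 7.** If condition 3 holds, then $\mu$ is absolutely continuous off a finite set.

*Proof.* We may assume that $l=\deg Q-n$ is constant and that $n>l$. Let $q$ be the real form of $Q$.

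**Step 1: the quadrature weights as a Wronskian.** Let $P=\Phi_n(\cdot;\beta)$, so that $a\equiv\bar\beta b$ modulo $P$. We claim that $Q\equiv Vb$ modulo $P$ for a nonzero polynomial $V$ of degree $l$.

For $l=0$, this holds because $Q\ne P$. For $l\geq1$, the pair $(\Phi_n,\Phi_n^*)$ is congruent to a nonzero constant times $\big((\bar\beta-\bar\alpha)b,\,(1-\alpha\bar\beta)b\big)$. Each step of the Szegő recursion, including the final step defining $Q$, raises the degree of the first multiplier by exactly one. The degree of the second never exceeds that of the first. This proves the claim.

By (5),
$$\lambda_j\,p'(\theta_j)\,q(\theta_j)=\omega(\theta_j),\tag{12}$$
where $\omega$ is a nonzero constant times $e^{-il\theta/2}V(e^{i\theta})$. The imaginary part of $\omega$ has $n>l$ zeros in a period, so $\omega$ is real.

The sign of $p'$ alternates at the nodes. By (12), $q$ changes sign in all but at most $2l$ of the gaps between consecutive nodes. Since $q$ has $n+l$ zeros in all, we obtain:

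$(*)$ On any arc, the numbers of zeros of $p$ and $q$ differ by at most $3l+1$.

Assume that the zeros of $V$ converge on the Riemann sphere, and add their finite limits to $Z$. Then $\omega'/\omega$ is bounded on each $J$.

The function $q/\omega$ also satisfies a second order equation with rational coefficients of bounded degree. As in (8), write
$$q/\omega=\tilde gv,\qquad\tilde g>0,\qquad\tilde g'/\tilde g=\tilde r,\qquad v''+\tilde Sv=0.$$
Take sizes and shapes of $\tilde r$, $r+\tilde r$, $\tilde S$ and $\Delta=\tilde S-S$. Let $\varepsilon$ be the size of $\Delta$. Lemma 5 applies to $v$ as well.

The Wronskian $W=u'v-uv'$ satisfies
$$W'=\Delta uv,\qquad W(\theta_j)=\frac1{\lambda_j\,(g\tilde g)(\theta_j)}>0,\tag{13}$$
where the second identity is (12).

**Step 2: $N\to\infty$.** Suppose instead that $N$ is bounded. By Lemma 5(a), $\nu$ is supported on $Z$. Hence
$$C(\theta)=\int\cot\frac{\theta-t}2\,d\nu(t)$$
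is a nonzero rational function. By $(*)$, the normalized zero counting measures of $q$ also converge to $\nu$.

Choose $I$ containing infinitely many points of $\operatorname{supp}\mu$. Each of them is a limit of zeros of $u$ and of zeros of $v$. So $v$ has at least two zeros in some $J$, and boundedly many by $(*)$. By Lemma 5, $\tilde S$ has bounded size.

Normalize the initial data of $u$ and $v$ at a point of $I$ to be unit vectors. Along a subsequence, $u\to u_\infty$ and $v\to v_\infty$ in $C^1(J)$ for every $J$. The limits are nontrivial solutions of the limiting equations. Their zeros are simple, and each attracts exactly one zero of $u$ or $v$, respectively.

Every support point $\xi\in I$ is a common zero of $u_\infty$ and $v_\infty$, so it is an isolated atom. The weight of the node tending to $\xi$ converges to $\mu(\{\xi\})>0$.

Suppose $\lim\varepsilon>0$. Then one limiting coefficient is strictly larger than the other throughout $I$. By Sturm comparison, the corresponding solution has strictly more zeros than the other between each two consecutive support points. Summing over many such gaps contradicts $(*)$. Thus $\varepsilon\to0$. The functions $u_\infty$ and $v_\infty$ solve the same equation and share a zero, so they are proportional.

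At a point $\theta\in I$ with $u_\infty(\theta)C(\theta)\ne0$,
$$r+\tilde r=\frac{p'}p+\frac{q'}q-\frac{\omega'}\omega-\frac{u'}u-\frac{v'}v=nC(\theta)+o(n).$$
So the size of $r+\tilde r=(\log g\tilde g)'$ tends to infinity.

Take support points $\xi_1<\xi_2<\xi_3$ in $I$, and let $W_i$ be the value of $W$ at the node tending to $\xi_i$. By the second identity in (13), the ratios $W_2/W_1$ and $W_3/W_2$ both tend to $0$ or both tend to $\infty$. Hence $\varepsilon\neq0$ for large $n$, and $(W_3-W_2)/(W_2-W_1)$ tends to $0$ or $\infty$. But the first identity in (13) gives
$$\frac{W_3-W_2}{W_2-W_1}\longrightarrow\frac{\int_{\xi_2}^{\xi_3}\Delta_*u_\infty^2}{\int_{\xi_1}^{\xi_2}\Delta_*u_\infty^2}\in(0,\infty).$$
This contradiction proves that $N\to\infty$.

If $S_*<0$ on $I$, then Lemma 5(b) shows that $I$ contains at most one support point. It remains to prove absolute continuity on each $I$ where $S_*>0$.

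**Step 3: the values $W(\theta_j)$ are locally comparable.** Let $\tilde N^2$ be the size of $\tilde S$. By $(*)$, the function $v$ also falls under Lemma 5(c) on $I$, and
$$\tilde N\int_J\sqrt{\tilde S_*}\sim N\int_J\sqrt{S_*}\qquad\text{for every }J.$$
Therefore $\tilde N\asymp N$, $\tilde S/N^2\to S_*$, and $\varepsilon=o(N^2)$. Normalize both $u$ and $v$ as in Lemma 5(c).

Fix intervals $J_0\subset J_1\subset J_2$ in $I$, each in the interior of the next. With $\kappa,\rho,\phi$ as in (9), write $v=\tilde\rho\sin\psi$ and $v'=\kappa\tilde\rho\cos\psi$. Then $\rho,\tilde\rho\asymp1$ on $J_2$. The phase difference $\delta=\psi-\phi$ satisfies
$$W=\kappa\rho\tilde\rho\sin\delta,\qquad\delta'=\frac{\kappa'}\kappa\cos(\psi+\phi)\sin\delta+f,\qquad f=\frac\Delta\kappa\sin^2\psi.$$

Since $\delta'=o(N)$, the value of $\delta$ changes by $o(1)$ from one node to the next. By (13), $\sin\delta>0$ at the nodes. After adding a multiple of $2\pi$ to $\psi$, we therefore have $0<\delta<\pi$ at every node in $J_2$.

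Since $|\sin\delta|\le\min(|\delta|,|\pi-\delta|)$, we can write
$$\delta'=b_1\delta+f,\qquad(\pi-\delta)'=b_2(\pi-\delta)-f,$$
with $b_1,b_2$ uniformly bounded. Let $\theta_-$ and $\theta_+$ be the first and last nodes in $J_2$, and let $\theta_j\in J_1$. The function $f$ has constant sign. If $f\ge0$, variation of constants gives
$$\delta(\theta_j)\gtrsim\int_{\theta_-}^{\theta_j}|f|,\qquad\pi-\delta(\theta_j)\gtrsim\int_{\theta_j}^{\theta_+}|f|.$$
If $f\le0$, the same holds with the two integrals exchanged.

Each range of integration contains a fixed interval, and $|f|\asymp(\varepsilon/N)v^2$. By Lemma 5(c), both integrals are $\gtrsim\varepsilon/N$. Hence $\sin\delta(\theta_j)\gtrsim\varepsilon/N$, and $W(\theta_j)\gtrsim\varepsilon$.

On the other hand, $|W'|\lesssim\varepsilon$ by (13). For any nodes $\theta_j,\theta_k\in J_1$, it follows that
$$W(\theta_k)\le W(\theta_j)+O(\varepsilon)\lesssim W(\theta_j).\tag{14}$$

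**Step 4: conclusion.** Let $\theta_j\in J_0$. The function $g\tilde g$ is monotone on $J_1$. So one side of $\theta_j$ contains $\gtrsim N$ nodes $\theta_k\in J_1$ with $(g\tilde g)(\theta_k)\le(g\tilde g)(\theta_j)$. By (13) and (14), each has $\lambda_k\gtrsim\lambda_j$. The weights sum to one, so $\lambda_j\lesssim1/N$.

The nodes are $\asymp1/N$ apart. Hence the nodes in any interval $J\subset J_0$ have total weight $\lesssim|J|+1/N$, with a constant independent of $J$. By weak convergence, $\mu$ has a bounded density in the interior of $J_0$. Since $J_0$ was arbitrary, the proof is complete. ∎

## 7. Proof of Theorem 2

**The equivalences.** Suppose $\mathcal D_{A,B}=0$, and let $y=a-\bar\beta b$ with $|\beta|=1$. At a node $x$ with $A(x)\ne0$, equation (7) gives
$$h(x)b(x)=xA(x)y'(x)\ne0.\tag{15}$$
Such a node exists when $n>s$, so $h\not\equiv0$. Multiplying (3) by $(zA)^2$ gives $d(y)\le3s+2$. For $n\le s$, the trivial bound $d(y)\le n$ suffices. Thus $1\Rightarrow2$.

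The implications $2\Rightarrow3\Rightarrow4$ are immediate. Propositions 7 and 6 give $3\Rightarrow1$. Proposition 6 gives $4\Rightarrow1$ when the singular part has finite support.

**The counterexample.** We construct the moments $c_k=\int\zeta^kd\mu$, with $c_{-k}=\bar c_k$. Call a list $c_0=1,c_1,\dots,c_L$ *admissible* if its Toeplitz matrix is positive definite. An admissible list consists of the first moments of a positive smooth weight, and the admissible values of the next moment fill an open disk [13]. Alternate the following two operations.

First, append an admissible moment that is transcendental over the field generated by the earlier moments.

Second, given the current list $c_0,\dots,c_L$, choose a positive smooth weight $w$ with these moments. For $n>2L$, give each $n$th root of unity $\zeta$ the mass
$$\frac1n\Big(w(\zeta)+\sum_{|k|\le L}e_k\zeta^{-k}\Big),\qquad e_k=c_k-\frac1n\sum_{\xi^n=1}\xi^kw(\xi).$$
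These masses are real and reproduce $c_0,\dots,c_L$. They are positive for large $n$, because $e_k\to0$. Fix such an $n$, and extend the list by the moments of this discrete measure up to order $n-1$. The new list is admissible because the measure has $n$ support points.

The resulting infinite sequence defines a probability measure $\mu$ with infinite support. For each chosen $n$, the polynomial $z^n-1$ is orthogonal to $z,\dots,z^{n-1}$ for the discrete measure. These conditions involve only moments of order at most $n-1$, so they hold for $\mu$. Thus $z^n-1\in\operatorname{span}(a,b)$, which means that $z^n-1=\Phi_n(z;1)$. This polynomial solves $zy''+(1-n)y'=0$, so condition 4 holds.

Suppose $\mathcal D_{A,B}=0$, with $A=\sum A_iz^i$ and $B=\sum B_iz^i$. Testing on $\zeta^k$ gives
$$\sum_{i=0}^s\big((k+i)A_i+B_i\big)c_{k+i}=0.$$
The coefficient of $c_{k+s}$ is nonzero for large $k$. All the $c_k$ with $k\geq0$ would then lie in a finitely generated extension of $\mathbb Q$. By construction, they generate a field of infinite transcendence degree. Hence $\mu$ is not semiclassical. ∎

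## 8. Proof of Theorem 3

**(a)** The field $R=-P''/(2P')$ satisfies (1). It consists of charges $-1/2$ at the critical points of $P$, so $m(P)\le n-1$.

For the lower bound, put $x_j=e^{i\theta_j}$ and maximize
$$e^{-\sum_j\theta_j}\prod_j|x_j-1|\prod_{j<k}|x_j-x_k|$$
over $0\le\theta_1\le\dots\le\theta_n\le2\pi$. A maximizer $X$ lies in the interior, so
$$\frac12\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2+\frac12\cot\frac{\theta_j}2=1\qquad(1\le j\le n).$$
Since $e^{i\theta}/(e^{i\theta}-e^{it})=\frac12-\frac i2\cot\frac{\theta-t}2$, the configuration $X$ satisfies (1) with
$$R_0(z)=\frac1{z-1}-\frac{n/2-i}{z}.$$
The residue of $R_0$ at $0$ is not real.

Suppose that a sequence of configurations converging to $X$ is held in equilibrium by Coulomb fields $U_k/V_k$ with at most $n-2$ charges. Then $\deg V_k\le n-2$ and $\deg U_k\le n-3$. After scaling and passing to a subsequence, $(U_k,V_k)\to(U,V)\ne(0,0)$.

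Passing to the limit in (1) gives $U(x_j)=R_0(x_j)V(x_j)$ for all $j$. The polynomial $z(z-1)(U-R_0V)$ has degree at most $n-1$ and has $n$ zeros. Hence $U=R_0V$, and $V\not\equiv0$.

It follows that $U_k/V_k\to R_0$ uniformly on a small circle around $0$. The sum of the residues of $U_k/V_k$ inside this circle is real, while that of $R_0$ is not. This is a contradiction. So $m=n-1$ on a neighborhood of $X$.

**(b) and (c).** If $n\le s$, then (b) follows from $m\le n-1$ and (c) is trivial. Let $n>s$, and define
$$R_0=\frac12\Big(\frac{1-n}z+\frac{A'}A+\frac B{zA}-\frac{h'}h\Big).$$
By (3) and (15), $R_0$ is regular and satisfies (1) at each node where $A\ne0$. It can be written with denominator $zAh$, of degree at most $2s+1$, and a numerator of degree at most $2s$.

Every term of $R_0$ other than $B/(2zA)$ is a Coulomb field. By Lemma 4, $R_0$ is therefore a Coulomb field exactly when $\mu$ is generalized Jacobi.

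Each point of $\mathbb T$ is a node for exactly one $\beta$. So, for all but at most $s$ values of $\beta$, no node is a zero of $A$. This proves (b).

For (c), let $R$ be a Coulomb field with $m$ charges satisfying (1). Then $R-R_0$ is not identically zero. It has a numerator of degree at most $m+2s$, which vanishes at $n-s$ or more nodes. Hence $m\ge n-3s$.

**(d)** A generalized Jacobi measure is semiclassical by Lemma 4, and it satisfies both conditions by (b). Conversely, since $d\le m$, either hypothesis implies by Theorem 2 that $\mu$ is semiclassical. Part (c) then forces $\mu$ to be generalized Jacobi. ∎
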